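\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ha}{\hat a}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The exact order of monotonicity of the free L\'evy measure of the normal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe and Ueda \cite{HU23} showed that the free L\'evy measure of $N(0,1)$ has density $h(|x|)/(\pi x^2)$ with $h$ decreasing. We prove that $(-1)^nh^{(n)}>0$ on $(0,\infty)$ if and only if $n\le4$, and that $N(0,1)$ lies in the free Urbanik class $L_2$ but not in $L_3$. We also prove that the Askey--Wimp--Kerov deformation $\mu_c$ of $N(0,1)$ is freely infinitely divisible only for $c\le0$, and we extend the theorem of Hasebe and Ueda to all $c\in(-1,0]$.
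\end{abstract}

\section{Introduction}
\subsection{Backgrounds}

The normal distribution is infinitely divisible for the free additive convolution $\boxplus$. This was discovered by Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} and was strengthened to free selfdecomposability by Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST19}. Selfdecomposability is the first of an infinite chain of monotonicity conditions on the free L\'evy measure. The present paper determines where this chain stops for the normal distribution.

Let $\C^+$ and $\C^-$ be the upper and lower half-planes. For a probability measure $\mu$ on $\R$ we write
\[
G_\mu(z)=\int_\R\frac{\mu(\dd x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C^+.
\]
The \emph{Voiculescu transform} $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ is defined on a truncated cone at $i\infty$ and is additive under $\boxplus$. By \cite[Theorem 5.10]{BV93}, the Voiculescu transforms of freely infinitely divisible distributions are exactly the restrictions of the functions
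\begin{equation}\label{eq:PN}
\varphi(w)=\gamma+\int_\R\frac{1+xw}{w-x}\,\tau(\dd x),\qquad w\in\C^+,
\end{equation}
with $\gamma\in\R$ and $\tau$ a finite measure. The measure $x^{-2}(1+x^2)\tau(\dd x)$ on $\R\setminus\{0\}$ is the \emph{free L\'evy measure}. To our knowledge, the strongest monotonicity result available for $N(0,1)$ is the following.

\begin{theorem}[{\cite[Theorem 1.4]{HU23}}]\label{thm:HU}
The free L\'evy measure of $N(0,1)$ has density $h(|x|)/(\pi x^2)$, where $h$ is a positive real analytic function on $(0,\infty)$ satisfying $h'<0$.
\end{theorem}

Higher derivatives of the density govern the free counterparts of the classes of Urbanik \cite{Urb72,Sat80}; see also \cite{Jur20}. Let $D_b$ denote dilation by $b$, and let $L_{-1}(\boxplus)$ be the set of freely infinitely divisible distributions. For $m\ge0$, the class $L_m(\boxplus)$ consists of those $\mu\in L_{-1}(\boxplus)$ which, for each $b\in(0,1)$, can be written as
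\[
\mu=D_b\mu\boxplus\rho_b\qquad\text{with}\quad\rho_b\in L_{m-1}(\boxplus).
\]
These classes decrease with $m$, and $L_0(\boxplus)$ is the class of freely selfdecomposable distributions \cite{BNT02}. The semicircle distribution belongs to all of them, just as $N(0,1)$ belongs to all the classical Urbanik classes.

The normal distribution is the member $\mu_0$ of the family of \emph{Askey--Wimp--Kerov distributions} $\mu_c$, $c>-1$, determined by
\[
G_{\mu_c}(z)=\cfrac{1}{z-\cfrac{c+1}{z-\cfrac{c+2}{z-\cdots}}}\,.
\]
Each $\mu_c$ is symmetric and has a continuous, strictly positive density on $\R$ \cite{AW84,Ker98}. Moreover, by \cite{Ker98} or \cite[(3.5)]{BBLS11},
\begin{equation}\label{eq:Riccati}
F_{\mu_c}'(z)=F_{\mu_c}(z)\bigl(z-F_{\mu_c}(z)\bigr)-c,\qquad z\in\C^+.
\end{equation}
For $c\le0$ the measure $\mu_c$ is freely infinitely divisible \cite[Theorem 3.1]{BBLS11} and freely selfdecomposable \cite{HST19}. For several values $c>0$, numerical computations reported in \cite[Section 1.1]{BBLS11} show that free infinite divisibility fails. We are not aware of an earlier result covering all $c>0$.

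\subsection{Main results and the outline of proofs}

One might hope that $h$ is completely monotone and that $N(0,1)$ belongs to every $L_m(\boxplus)$. Both statements are false, and our first two theorems give the exact thresholds.

\begin{theorem}[Order of monotonicity]\label{thm:mono}
The function $h$ of Theorem \ref{thm:HU} satisfies
\[
h''>0,\qquad h'''<0\qquad\text{and}\qquad h^{(4)}>0\qquad\text{on }(0,\infty).
\]
For every $n\ge5$ the derivative $h^{(n)}$ takes both signs on $(0,\infty)$.
\end{theorem}

\begin{theorem}[Order of selfdecomposability]\label{thm:Urbanik}
$N(0,1)\in L_2(\boxplus)\setminus L_3(\boxplus)$.
\end{theorem}

The third theorem determines the range of $c$ in which Theorem \ref{thm:HU} persists. It also shows that convexity singles out the normal distribution in this family.

\begin{theorem}[Askey--Wimp--Kerov distributions]\label{thm:AWK}
Let $c>-1$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
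\item $\mu_c$ is freely infinitely divisible if and only if $c\le0$.
\item If $c<0$, the free L\'evy measure of $\mu_c$ has density $h_c(x)/(\pi x^2)$, where $h_c$ is positive, even and real analytic on $\R$. It satisfies $h_c'<0$ on $(0,\infty)$ and $h_c''(0)<0$.
\end{enumerate}
\end{theorem}

As in \cite{HU23}, we start from the ODE for the Voiculescu transform $\varphi$ that comes from inverting \eqref{eq:Riccati}. For $N(0,1)$ we have $h=-\im\varphi$ on $(0,\infty)$. The main task is to prove $h^{(4)}>0$, since the lower order inequalities then follow by integration.

We divide the half-line into three parts. Near zero, we continue $\varphi$ to a slit disk and show that the harmonic function $\im[w\varphi'(w)]$ stays nonnegative. Its Poisson representation gives $h^{(4)}>0$ on $(0,0.55]$ (Subsection \ref{sub:small}). On $[0.55,3.6]$ the inequality holds by a narrow margin; for instance $h^{(4)}(3)<0.02$. There we use three explicit polynomials that approximate Taylor series of $\varphi$ with proved error bounds (Subsection \ref{sub:middle}). These bounds reduce to finitely many numerical inequalities, which are listed in Appendix \ref{app}. They also give the negative assertions of Theorems \ref{thm:mono} and \ref{thm:Urbanik}. On $[3.5,\infty)$ we trap the solution of the ODE in an invariant region (Subsection \ref{sub:large}).

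The proof of Theorem \ref{thm:AWK} is independent of these estimates. For $c\ne0$ we follow the ODE along the real axis down to the origin. This forces $\varphi$ to be analytic at $0$ with $1+\varphi'(0)=-1/c$, whereas $1+\varphi'$ is positive on the imaginary axis.

\section{The Voiculescu transform of the normal distribution}

In this section $\varphi$ is the Voiculescu transform of $N(0,1)$, and we prove that $h^{(4)}>0$. Throughout the paper we write $\theta=x\,\dd/\dd x$.

\subsection{Known facts}

The Cauchy transform of $N(0,1)$ extends from $\C^+$ to the entire function
\begin{equation}\label{eq:G}
\widetilde G(z)=-i\int_0^\infty e^{itz-\frac{t^2}2}\,\dd t
=e^{-\frac{z^2}2}\left[\sum_{n=0}^\infty\frac{z^{2n+1}}{2^nn!\,(2n+1)}-i\sqrt{\frac\pi2}\right],
\end{equation}
which satisfies $\widetilde G'(z)=1-z\widetilde G(z)$. We use the following results of \cite[Propositions 2.6 and 2.7, Theorem 2.8 and Section 3]{HU23}.

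\begin{proposition}[\cite{HU23}]\label{prop:HU}
The function $\varphi$ extends analytically across $(0,\infty)$, and the following hold.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item For $x>0$, the point $x+\varphi(x)$ is the only solution of $\widetilde G(z)=1/x$ in the set $\Xi_+=\{a-ib:a,b>0,\ ab<\pi/2\}$.
\item $h=-\im\varphi$ on $(0,\infty)$. As $x\to\infty$ we have $h(x)\to0$. As $x\to0^+$ we have $h(x)\to\infty$ and $\re\varphi(x)\to0$.
\item $h$ is integrable and $\displaystyle\varphi(w)=\frac1\pi\int_\R\frac{h(|x|)}{w-x}\,\dd x$ for $w\in\C^+$.
\end{enumerate}
\end{proposition}

Differentiating the identity $\widetilde G(w+\varphi(w))=1/w$ gives
\begin{equation}\label{eq:ODE}
\varphi'(w)=\frac1{w\varphi(w)}-1.
\end{equation}

\subsection{Continuation to a slit disk and behavior near zero}\label{sub:small}

The first lemma will exclude singularities of $\varphi$ in the lower half of the disk $|w|<\sqrt2$.

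\begin{lemma}\label{lem:zero}
If $z\in\C^-$ and $|z|\le\sqrt2$, then $z\widetilde G(z)\ne1$.
\end{lemma}

\begin{proof}
Put $r=|z|$. If $r\le1/2$, then \eqref{eq:G} gives
\[
|z\widetilde G(z)|\le r\int_0^\infty e^{rt-\frac{t^2}2}\,\dd t\le re^{\frac{r^2}2}\left(r+\sqrt{\frac\pi2}\right)<0.994.
\]
If $1/2\le r\le\sqrt2$, we write
\[
1-z\widetilde G(z)=\int_0^\infty te^{itz-\frac{t^2}2}\,\dd t=i\sqrt{2\pi}\,ze^{-\frac{z^2}2}-\int_{-\infty}^0te^{itz-\frac{t^2}2}\,\dd t.
\]
The last integral has modulus at most $1$ because $\im z<0$. The other term has modulus at least $\sqrt{2\pi}\,re^{-r^2/2}$. This function of $r$ is unimodal and exceeds $1.1$ at both $r=1/2$ and $r=\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:slit}
The function $\varphi$ extends analytically to $\Delta=\{w:|w|<\sqrt2\}\setminus(-\infty,0]$, and $A(w):=w\varphi'(w)$ satisfies $\im A\ge0$ on $\Delta$.
\end{lemma}

\begin{proof}
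On $(0,\infty)$ we have $\im A=-xh'>0$. For $w\in\C^+$ and $\lambda>0$, Proposition \ref{prop:HU} (3) shows that $-\im\varphi(\lambda w)$ is the Poisson integral of $h(\lambda|\cdot|)$ at $w$. It is therefore nonincreasing in $\lambda$, so $\im A(w)\ge0$. It remains to treat the lower half-disk. Note that $A=1/\varphi-w$ by \eqref{eq:ODE}.

\vspace{2mm}\noindent
\textbf{Part 1: Small arcs.} Along $w=re^{-i\alpha}$, $0\le\alpha\le\pi$, equation \eqref{eq:ODE} reads $\partial_\alpha\varphi=-i(1/\varphi-w)$. Hence $|\partial_\alpha\varphi|\le2/h(r)+r$ as long as $|\varphi|\ge h(r)/2$. By Proposition \ref{prop:HU} (2), for small $r$ the solution exists on the whole arc, and $\varphi(w)=-ih(r)+o(1)$ uniformly in $\alpha$ as $r\to0^+$. Thus there is $r_0\in(0,1)$ such that $\im A\ge\im[1/\varphi]>0$ on all these arcs with $r\le r_0$.

\vspace{2mm}\noindent
\textbf{Part 2: Rays.} Fix $\alpha\in(0,\pi)$ and continue the solution of \eqref{eq:ODE} along $w=re^{-i\alpha}$, $r\ge r_0$. Suppose that the continuation stops at a point $w_*$ with $|w_*|<\sqrt2$. If $\varphi$ stayed away from $0$, it would have a bounded derivative and a finite nonzero limit at $w_*$, and it could be continued further. So $\varphi\to0$ along a sequence tending to $w_*$. The identity $\widetilde G(w+\varphi(w))=1/w$ persists under continuation and yields $w_*\widetilde G(w_*)=1$, contrary to Lemma \ref{lem:zero}. Our paths depend continuously on their endpoints, so by the monodromy theorem these continuations define an analytic function on $\Delta$.

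Along the ray we have $r\partial_rA=-A/\varphi^2-w=-(A+w)^2A-w$. At any point where $A$ is real, this gives
\[
r\partial_r\im A=-\im w\,\bigl(1+2A^2+2A\re w\bigr)\ge-\im w\left(1-\frac{(\re w)^2}2\right)>0.
\]
Since $\im A>0$ at $r=r_0$, it cannot have a first zero in $(r_0,\sqrt2)$.
\end{proof}

\begin{proposition}\label{prop:small}
$h^{(4)}>0$ on $(0,0.55]$.
\end{proposition}

\begin{proof}
Fix $x_0\in(0,0.55]$ and put $\varrho=33x_0/13<\sqrt2$. The substitutions $w=\varrho e^{-2\sigma}$ and $\zeta=\sinh\sigma$, where $\re\sigma>0$ and $|\im\sigma|<\pi/2$, map $\Delta\cap\{|w|<\varrho\}$ conformally onto $\{\re\zeta>0\}$. By Lemma \ref{lem:slit}, $U(\zeta):=\im A(w)$ is a nonnegative harmonic function, not identically zero. Herglotz's theorem provides $a\ge0$ and a positive measure $m$, not both zero, such that
\begin{equation}\label{eq:Herglotz}
U(\zeta)=a\zeta+\int_\R\frac{\zeta}{\zeta^2+y^2}\,m(\dd y),\qquad\zeta>0.
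\end{equation}
On the real axis we have $U=-\theta h$ and $\theta=-\frac12\partial_\sigma$. Put $k=\coth\sigma=(\varrho+x)/(\varrho-x)$ and $U_j=\zeta^jU^{(j)}(\zeta)$. Since $x^4h^{(4)}=\theta(\theta-1)(\theta-2)(\theta-3)h$, we get
\begin{align*}
8x^4h^{(4)}&=(2+\partial_\sigma)(4+\partial_\sigma)(6+\partial_\sigma)U\\
&=48U_0+(45k+12)U_1+(12k^2+3k)U_2+k^3U_3.
\end{align*}
At $x=x_0$ we have $k=2.3$. By \eqref{eq:Herglotz} it suffices to check that the last expression is positive for $U=\zeta$, which is clear, and for $U=\zeta/(\zeta^2+y^2)$. In the latter case, with $t=\zeta^2/(\zeta^2+y^2)\in(0,1]$,
\[
U_1=(1-2t)U_0,\qquad U_2=(8t^2-6t)U_0,\qquad U_3=(-48t^3+48t^2-6t)U_0.
\]
The expression is then $U_0$ times
\begin{align*}
&163.5-726.282\,t+1147.056\,t^2-584.016\,t^3\\
&\qquad=0.258+(1-t)\bigl(163.242-563.04\,t+584.016\,t^2\bigr).
\end{align*}
This is positive because the quadratic factor has negative discriminant.
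\end{proof}

\subsection{Taylor expansions in the intermediate range}\label{sub:middle}

We set $\epsilon=10^{-6}$ and consider the three expansions
\[
\varphi(x_0+Rt)=\sum_{n=0}^\infty a_nt^n,\qquad(x_0,R)=(1,\tfrac35),\ (2,1),\ (3,1).
\]
In each case, Table \ref{tab:coef} defines exact numbers $\ha_0,\dots,\ha_{12}$ and $\eta$. We put $\ha_n=0$ for $n\ge13$.

\begin{table}[ht]
\centering\footnotesize
\[
\begin{array}{r|rr|rr|rr}
&\multicolumn{2}{c|}{x_0=1,\ R=3/5}&\multicolumn{2}{c|}{x_0=2,\ R=1}&\multicolumn{2}{c}{x_0=3,\ R=1}\\
n&\ha_n/\epsilon&M_n&\ha_n/\epsilon&M_n&\ha_n/\epsilon&M_n\\ \hline
0&768935-565696i&&577184-170164i&&392644-30466i&\\
1&-93718+372465i&384075&-202998+234970i&310515&-156135+65477i&169309\\
2&-25640-118784i&121520&6495-118994i&119172&35983-54551i&65350\\
3&11956+37634i&39488&13928+28332i&31571&4634+18978i&19536\\
4&-4434-15769i&16381&-2286-7312i&7662&-3617-591i&3665\\
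5&1989+7252i&7520&760+3669i&3747&-623-475i&784\\
6&-925-3499i&3620&-525-1306i&1408&242-537i&590\\
7&449+1754i&1811&126+519i&535&215+97i&236\\
8&-225-901i&929&-66-249i&258&-1+85i&86\\
9&115+472i&486&32+98i&104&-40+17i&44\\
10&-60-251i&259&-10-45i&47&-13-17i&22\\
11&31+135i&139&6+20i&21&5-8i&10\\
12&-17-73i&75&-3-9i&10&4+i&5\\ \hline
&\multicolumn{2}{c|}{\eta=1100}&\multicolumn{2}{c|}{\eta=500}&\multicolumn{2}{c}{\eta=200}
\end{array}
\]
\caption{The numbers $\ha_n$ and $\eta$. The integer $M_n$ is an upper bound for $|\ha_n|/\epsilon$.}\label{tab:coef}
\end{table}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:Taylor}
In each of the three cases, $\sum_{n=0}^\infty|a_n-\ha_n|\le\eta\epsilon$.
\end{lemma}

In particular each series converges for $|t|\le1$, and by real analyticity it represents $\varphi(x_0+Rt)$ for $-1<t<1$.

\begin{proposition}\label{prop:middle}
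$h^{(4)}>0$ on $[0.55,3.6]$.
\end{proposition}

\begin{proof}
Define
\[
Y(t)=-\frac1\epsilon\sum_{n=4}^{12}\binom n4\im[\ha_n]\,t^{n-4},\qquad B(r)=\max_{n\ge4}\binom n4r^{n-4}\quad(0\le r<1).
\]
Lemma \ref{lem:Taylor} gives $R^4h^{(4)}(x_0+Rt)\ge24\epsilon\,[Y(t)-\eta B(|t|)]$, so we need $Y(t)>\eta B(|t|)$. The function $B$ is nondecreasing. Consecutive terms in its definition have ratio $r(n+1)/(n-3)$. Hence for $r=\frac5{12},\frac35,\frac34$ the maximum is attained at $n=6,9,15$ respectively, and
\[
B(\tfrac5{12})<2.61,\qquad B(\tfrac35)<9.8,\qquad B(\tfrac34)<57.7.
\]

\noindent
\textbf{Part 1: $x_0=1,2$ and $-\frac34\le t\le\frac5{12}$.} The polynomials $Y$ are, respectively,
\begin{align*}
&15769-36260t+52485t^2-61390t^3\\
&\qquad+t^4(63070-59472t)+t^6(52710-44550t)+36135t^8,\\
&7312-18345t+19590t^2-18165t^3\\
&\qquad+t^4(17430-12348t)+t^6(9450-6600t)+4455t^8.
\end{align*}
Each is bounded below by its cubic part $Y_*$. This cubic is decreasing, since $Y_*'$ has negative discriminant. For $x_0=1$ and $x_0=2$ respectively, we have
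\begin{align*}
Y_*(\tfrac5{12})&>5331,\ 1755,&2.61\,\eta&=2871,\ 1305,\\
Y_*(0)&=15769,\ 7312,&9.8\,\eta&=10780,\ 4900,\\
Y_*(-\tfrac35)&>69679,\ 29295,&57.7\,\eta&=63470,\ 28850.
\end{align*}
The three lines prove $Y(t)>\eta B(|t|)$ on $[0,\frac5{12}]$, $[-\frac35,0]$ and $[-\frac34,-\frac35]$. This covers $0.55\le x\le1.25$ and $1.25\le x\le2.4$.

\vspace{2mm}\noindent
\textbf{Part 2: $x_0=3$ and $|t|\le\frac35$.} For $n\ge6$ we have $\binom n4|t|^{n-4}\le\frac{25}9B(\frac35)t^2\le27.3\,t^2$, and also $5|t|\le\max\{1,25t^2\}$. Thus $\eta B(|t|)\le\max\{200,5460t^2\}$. Now $Y(t)=591+2375t+t^2Z(t)$, where
\[
Z(t)=8055-t(3395+5950t+2142t^2)+t^4(3570+2640t-495t^2).
\]
Both brackets are positive for $|t|\le\frac35$. If $t\ge0$, then $Z(t)\ge3400$ and $2375t\ge3900t^2$, so $Y(t)\ge591+7300t^2$. If $t\le0$, then $Z(t)\ge8055$, so
\[
Y(t)-200\ge391+2375t+8055t^2,\qquad Y(t)-5460t^2\ge591+2375t+2595t^2.
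\]
Both quadratics have negative discriminant. This covers $2.4\le x\le3.6$.
\end{proof}

\subsection{An invariant region at infinity}\label{sub:large}

For $x>0$ we put $s=x^2$, $v=1+\varphi'(x)=p+iq$ and $y=1-p$. Note that $q=-h'>0$. By \eqref{eq:ODE} we have $v=1/(x\varphi)$, and therefore
\begin{equation}\label{eq:v}
\theta v=-v+s(v^2-v^3).
\end{equation}
The real and imaginary parts of this equation are
\begin{equation}\label{eq:pq}
\theta y=p-s\bigl[p^2y+(3p-1)q^2\bigr],\qquad\theta q=-q\bigl[1+s(3p^2-2p-q^2)\bigr].
\end{equation}

\begin{lemma}\label{lem:region}
For $x\ge7/2$ we have $0<sy<3/2$ and $s^3q^2<1.15$.
\end{lemma}

\begin{proof}
For $x_0=3$, the sum $\sum_nn2^{1-n}\ha_n$ is within $10^{-5}$ of $-0.11861+0.02463i$. Since $n2^{1-n}\le1$, Lemma \ref{lem:Taylor} shows that this sum is within $2\cdot10^{-4}$ of $\varphi'(7/2)$. Hence $0.118<y<0.119$ and $q<0.025$ at $x=7/2$, and the assertions hold there.

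Suppose that they fail for the first time at some $x>7/2$. The corresponding weak inequalities still hold at $x$, so $p\ge7/8$, $q^2<10^{-3}$ and $sp\ge43/4$. By \eqref{eq:pq},
\[
\theta(s^3q^2)=2s^3q^2\bigl[2-s(3p^2-2p-q^2)\bigr]<0,
\]
which excludes $s^3q^2=1.15$. If $y=0$, then $\theta y=1-2sq^2>0$. If $sy=3/2$, then
\[
\theta(sy)\le3-sp\left(\frac32p-1\right)\le3-\frac{43}4\cdot\frac5{16}<0.
\]
Neither is possible at a first point of failure.
\end{proof}

\begin{proposition}\label{prop:large}
$h^{(4)}>0$ on $[7/2,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{eq:v} we have $\theta(s^jv^k)=(2j-k)s^jv^k+ks^{j+1}(v^{k+1}-v^{k+2})$. Applying this rule to $x^3\varphi^{(4)}=(\theta-2)(\theta-1)\theta v$, we find $x^3h^{(4)}=\im Q(v)$, where
\[
Q(v)=6v+s(11v^3-6v^2)+s^2(18v^5-23v^4+6v^3)+s^3(15v^7-35v^6+26v^5-6v^4).
\]
Expanding at $v=p$ with $s$ fixed gives
\begin{equation}\label{eq:expand}
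\frac{x^3h^{(4)}}q=Q'(p)-\frac{Q'''(p)}6q^2+\left(\frac{Q^{(5)}(p)}{120}-15s^3q^2\right)q^4.
\end{equation}
By Lemma \ref{lem:region} we have $0<y<6/49$, and in particular $7/8<p<1$. The last term of \eqref{eq:expand} is positive, because $Q^{(5)}(p)/120=18s^2+s^3(315p^2-210p+26)>15s^3$. Next,
\[
\frac{Q'''(p)}6=11s+s^2(180p^2-92p+6)+s^3(525p^4-700p^3+260p^2-24p).
\]
Both brackets increase on $[7/8,1]$, so this is at most $11s+94s^2+61s^3<69s^3$. The second term of \eqref{eq:expand} is therefore larger than $-69\cdot1.15>-80$.

It remains to show that $Q'(p)\ge80$. Put $u=sp$, so that $43/4\le u\le\bar u:=3(1-y)/(2y)$. Then
\[
Q'(p)=6+u\bigl(21-33y+\alpha u+\beta u^2\bigr),
\]
where $\alpha=16-88y+90y^2>0$ and $\beta=1-25y+105y^2-105y^3$. We claim that $\alpha u+\beta u^2\ge-39/4$. This is clear if $\beta\ge0$. If $\beta<0$, concavity on $[0,\bar u]$ reduces the claim to $u=\bar u$. There
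\[
\alpha\bar u+\beta\bar u^2=\frac{3(1-y)}{4y^2}\bigl(W(y)-13y^2\bigr),\qquad W(y)=3-46y+227y^2-450y^3+315y^4.
\]
On $[0,1/8]$ the polynomial $W$ is convex with $W'(1/8)<0$, hence decreasing. As $W(6/49)>0.015$, the claim follows. Consequently
\[
Q'(p)\ge6+\frac{43}4\left(21-\frac{198}{49}-\frac{39}4\right)>83.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

We use an elementary fact on multiply monotone functions, cf.\ \cite{Wil56}.

\begin{lemma}\label{lem:descend}
Let $f$ be smooth on $(0,\infty)$ with $f(x)\to0$ as $x\to\infty$. If $(-1)^nf^{(n)}\ge0$ on $(0,\infty)$, then $(-1)^jf^{(j)}\ge0$ for $0\le j\le n$. The same holds with strict inequalities.
\end{lemma}

\begin{proof}
Let $n\ge1$. The function $(-1)^{n-1}f^{(n-1)}$ is nonincreasing. If it were negative somewhere, it would stay below a negative constant from there on, and $n-1$ integrations would contradict $f\to0$. So it is nonnegative, and it is positive if it is strictly decreasing. Now iterate.
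\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Propositions \ref{prop:small}, \ref{prop:middle} and \ref{prop:large} give $h^{(4)}>0$ on $(0,\infty)$. Lemma \ref{lem:descend} then yields $h'''<0$ and $h''>0$. On the other hand, Lemma \ref{lem:Taylor} with $x_0=3$ shows that
\[
\frac{h^{(5)}(3)}{120}=-\im a_5\ge(475-200)\epsilon>0.
\]
Let $n\ge5$. By Lemma \ref{lem:descend}, the inequality $(-1)^nh^{(n)}\ge0$ on $(0,\infty)$ would imply $h^{(5)}\le0$, and the opposite inequality would imply $h\le0$. Hence $h^{(n)}$ takes both signs.
\end{proof}

For Theorem \ref{thm:Urbanik} we need the free version of a classical criterion \cite{Sat80}. Given a smooth function $k\colon(0,\infty)\to[0,\infty)$ with $\int_0^\infty xk(x)\,\dd x<\infty$, let $\lambda_k$ be the freely infinitely divisible distribution with
\begin{equation}\label{eq:lambda}
\varphi_{\lambda_k}(w)=\int_\R\frac{|x|k(|x|)}{w-x}\,\dd x.
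\end{equation}

\begin{lemma}\label{lem:criterion}
Let $m\ge-1$. Then $\lambda_k\in L_m(\boxplus)$ if and only if $(-\theta)^jk\ge0$ for $0\le j\le m+1$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=-1$ being trivial. Since $D_b\lambda_k=\lambda_{k(\cdot/b)}$, the difference $\varphi_{\lambda_k}-\varphi_{D_b\lambda_k}$ is given by \eqref{eq:lambda} with $k$ replaced by
\[
k_b(x)=k(x)-k(x/b)=\int_0^{\log(1/b)}(-\theta k)(xe^t)\,\dd t.
\]
By \eqref{eq:PN} and Stieltjes inversion, this difference is the Voiculescu transform of a freely infinitely divisible distribution if and only if $k_b\ge0$. By the induction hypothesis, $\lambda_k\in L_m(\boxplus)$ is therefore equivalent to $(-\theta)^jk_b\ge0$ for all $b\in(0,1)$ and $0\le j\le m$. These inequalities follow from $(-\theta)^{j+1}k\ge0$ by the integral formula. For the converse, divide by $\log(1/b)$ and let $b\to1$.
\end{proof}

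\begin{proof}[Proof of Theorem \ref{thm:Urbanik}]
By Proposition \ref{prop:HU} (3) we have $N(0,1)=\lambda_k$ with $k(x)=h(x)/(\pi x)$. The functions $K_j=\pi x(-\theta)^jk$ are
\begin{gather*}
K_1=h-xh',\qquad K_2=h-xh'+x^2h'',\qquad K_3=h-xh'-x^3h''',\\
K_4=h-xh'+x^2h''+2x^3h'''+x^4h^{(4)}.
\end{gather*}
The first three are positive by Theorems \ref{thm:HU} and \ref{thm:mono}, so $N(0,1)\in L_2(\boxplus)$. In terms of the expansion at $x_0=3$,
\[
K_4(3)=-\im\bigl[a_0-3a_1+18a_2+324a_3+1944a_4\bigr].
\]
With $\ha_n$ in place of $a_n$ the right hand side equals $-3791153\,\epsilon$. By Lemma \ref{lem:Taylor} the error is at most $1944\cdot200\,\epsilon$. Hence $K_4(3)<-3$ and $N(0,1)\notin L_3(\boxplus)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AWK}]
Free infinite divisibility for $c\le0$ is \cite[Theorem 3.1]{BBLS11}. So we assume that $c\ne0$ and that $\mu_c$ is freely infinitely divisible, and we prove that $c<0$ and that (2) holds.

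Write $F_{\mu_c}=f'/f$ on $\C^+$ with $f$ analytic and zero-free. By \eqref{eq:Riccati} we have $f''-zf'+cf=0$. Hence $f$ is entire and $F_{\mu_c}$ has a meromorphic extension $\widetilde F$ to $\C$. A real pole of $1/\widetilde F$ would produce an atom of $\mu_c$, so there is none. Since the density of $\mu_c$ is continuous and positive, Stieltjes inversion gives
\begin{equation}\label{eq:nonreal}
\widetilde F(\R)\subset\C^+.
\end{equation}
Now let $\varphi$ be the Voiculescu transform of $\mu_c$, extended to $\C^+$ by \eqref{eq:PN}. The identity theorem and \eqref{eq:Riccati} give
\begin{equation}\label{eq:ODEc}
\widetilde F(w+\varphi(w))=w,\qquad\bigl(w\varphi(w)-c\bigr)\bigl(1+\varphi'(w)\bigr)=1,
\end{equation}
on $\C^+$ and along any analytic continuation of $\varphi$.

\vspace{2mm}\noindent
\textbf{Part 1: Continuation across one real point.} By Fatou's theorem, $\varphi$ has finite nontangential limits almost everywhere on $\R$. The function $w\varphi-c$ is not identically zero, so by Privalov's uniqueness theorem its limits are nonzero almost everywhere (see \cite{Pom92} for both theorems). Choose $x_0>0$ at which $\varphi$ has a finite limit $\ell$ with $x_0\ell\ne c$.

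The ODE $\varphi'=(w\varphi-c)^{-1}-1$ is regular at $(x_0,\ell)$. Therefore, for all small $\delta>0$, its solution $\varphi$ is analytic on a disk about $x_0+i\delta$ whose radius does not depend on $\delta$. Thus $\varphi$ extends analytically across $x_0$. As $\widetilde F(x_0+\ell)=x_0$, \eqref{eq:nonreal} shows that $\ell$ is not real. Hence $\im\ell<0$.

\vspace{2mm}\noindent
\textbf{Part 2: Continuation to the origin.} We solve the ODE along the real axis, starting from $x_0$. By the identity theorem, the solution is an analytic continuation of $\varphi|_{\C^+}$ across its interval of existence. There $h_c:=-\im\varphi$ satisfies
\begin{equation}\label{eq:hc}
h_c'(x)=-\frac{x\,h_c(x)}{|x\varphi(x)-c|^2}.
\end{equation}
So $h_c$ stays positive, and it is strictly decreasing for $x>0$. For $0<x\le x_0$ we obtain
\[
|x\varphi(x)-c|\ge xh_c(x)\ge xh_c(x_0),\qquad|\varphi'(x)|\le1+\frac1{xh_c(x_0)}.
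\]
Hence the solution exists on all of $(0,x_0]$, and $\varphi(x)=O(\log(1/x))$ as $x\to0^+$. It follows that $x\varphi(x)-c\to-c\ne0$. So $\varphi'$ is in fact bounded, and $\varphi$ has a finite limit at $0$. The ODE is regular at $(0,\varphi(0^+))$, and we conclude that $\varphi$ is analytic at $0$ with
\begin{equation}\label{eq:origin}
1+\varphi'(0)=-\frac1c.
\end{equation}

\noindent
\textbf{Part 3: The sign of $c$.} The symmetry of $\mu_c$ gives $\varphi(-\bar w)=-\overline{\varphi(w)}$, so $1+\varphi'(iy)$ is real for $y>0$. It never vanishes by \eqref{eq:ODEc}, and it tends to $1$ as $y\to\infty$ by \eqref{eq:PN}. It is therefore positive. Letting $y\to0^+$ and using \eqref{eq:origin}, we obtain $c<0$. This proves (1).

\vspace{2mm}\noindent
\textbf{Part 4: The free L\'evy measure.} Suppose that the real continuation stops at a finite point $x_1>x_0$. Then $x\varphi(x)-c\to0$ along a sequence tending to $x_1$, since otherwise $\varphi'$ would be bounded and the solution would extend. By \eqref{eq:ODEc} we get $\widetilde F(x_1+c/x_1)=x_1$, contradicting \eqref{eq:nonreal}. By symmetry, $\varphi$ is thus analytic across all of $\R$, and $h_c$ is positive, even and real analytic. Stieltjes inversion in \eqref{eq:PN} gives $(1+x^2)\tau(\dd x)=\pi^{-1}h_c(x)\,\dd x$. Finally, \eqref{eq:hc} yields $h_c'<0$ on $(0,\infty)$ and $h_c''(0)=-h_c(0)/c^2<0$.
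\end{proof}

\appendix
\section{Error bounds for the Taylor expansions}\label{app}

The proof of Lemma \ref{lem:Taylor} uses the classical method of majorants, in the a posteriori form familiar from validated numerics. By \eqref{eq:ODE} we have $(\varphi^2/2)'+\varphi=1/x$. Comparing coefficients gives
\begin{equation}\label{eq:rec}
\frac12\sum_{j=0}^na_ja_{n-j}+\frac Rna_{n-1}+\frac1n\left(-\frac R{x_0}\right)^n=0,\qquad n\ge1.
\end{equation}
Let $r_n$ be the left hand side with every $a_j$ replaced by $\ha_j$. For $1\le n\le12$, the entry $\ha_n$ of Table \ref{tab:coef} was obtained from the preceding entries by solving the linear equation $r_n=0$ and rounding to six decimals. As $|\ha_0|<1$, this gives
\begin{equation}\label{eq:res}
|r_n|<\epsilon,\qquad1\le n\le12,
\end{equation}
which can be confirmed by substituting the table into \eqref{eq:rec}. The table also shows that
\begin{equation}\label{eq:a1}
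|\ha_1+R|<1,\qquad|\ha_1+\tfrac R2|<\tfrac12,\qquad|\ha_2|<0.13,\qquad|\ha_1+\tfrac Rn|\le|\ha_1|\quad(n\ge4),
\end{equation}
the last inequality because $\re\ha_1\le-R/8$.

Put $z_0=x_0+\ha_0$, $\Psi(z)=x_0\widetilde G(z)-1$ and
\[
S=\sum_{n=1}^{12}|\ha_n|,\qquad T=\sum_{n\ge13}\frac1n\left(\frac R{x_0}\right)^n+\frac12\sum_{j+k\ge13}|\ha_j||\ha_k|.
\]
The remaining numerical input is the following.
\begin{equation}\label{eq:data}
\begin{array}{c|cccc}
x_0&|\Psi(z_0)|&|\ha_0|-\epsilon&S&T\\ \hline
1&<0.2\,\epsilon&>0.954&<0.577&<380\,\epsilon\\
2&<0.4\,\epsilon&>0.601&<0.476&<35\,\epsilon\\
3&<0.2\,\epsilon&>0.393&<0.260&<4\,\epsilon
\end{array}
\end{equation}
The bounds for $\Psi(z_0)$ are evaluations of the explicit function \eqref{eq:G} at three points. Since $|z_0|^2/2<5.76$, the terms of the series with $n\ge30$ contribute less than $10^{-9}$. The bounds for $S$ and $T$ follow from the numbers $M_n$. For $x_0=1,2,3$, the first sum in $T$ is less than $252\epsilon$, $19\epsilon$, $0.1\epsilon$ by comparison with a geometric series, and the second term is less than $124\epsilon$, $15\epsilon$, $3.4\epsilon$.

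\begin{proof}[Proof of Lemma \ref{lem:Taylor}]
Put $e_n=a_n-\ha_n$.

\vspace{2mm}\noindent
\textbf{Part 1: $|e_0|<\epsilon$.} From $\widetilde G'=1-z\widetilde G$ we get $\Psi'(z)=-\ha_0-(z-z_0)-z\Psi(z)$. Let $M$ be the maximum of $|\Psi|$ on the disk $|z-z_0|\le\epsilon$. Then $M\le\epsilon+\epsilon(0.96+\epsilon+4M)$, so $M\le2\epsilon$ and $|\Psi'+\ha_0|\le9\epsilon$ on the disk. On its boundary, \eqref{eq:data} gives
\[
|\Psi(z)+\ha_0(z-z_0)|\le|\Psi(z_0)|+9\epsilon^2<|\ha_0|\epsilon.
\]
By Rouch\'e's theorem, $\Psi$ has a zero inside the disk. The disk lies in $\Xi_+$, so this zero is $x_0+a_0$ by Proposition \ref{prop:HU} (1).

\vspace{2mm}\noindent
\textbf{Part 2: The other coefficients.} Subtracting the definition of $r_n$ from \eqref{eq:rec} yields
\begin{equation}\label{eq:error}
-a_0e_n=r_n+\left(\ha_1+\frac Rn\right)e_{n-1}+\sum_{j=2}^n\ha_je_{n-j}+\frac12\sum_{j=1}^{n-1}e_je_{n-j},\qquad n\ge1.
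\end{equation}
Since $0.39<|a_0|<1$, the bounds \eqref{eq:res} and \eqref{eq:a1} give $|e_1|<5.2\epsilon$ and then $|e_2|<9.6\epsilon$. Hence
\[
|a_0e_0|+\sum_{n=1}^3\frac Rn|e_{n-1}|<8\epsilon.
\]
Moreover $\sum_{n\ge1}|r_n|\le12\epsilon+T$; here the part $(\ha_1+R/13)\ha_{12}$ of $r_{13}$ is bounded by $|\ha_1||\ha_{12}|$ thanks to \eqref{eq:a1}.

Let $E_N=\sum_{n=0}^N|e_n|$. We sum the moduli of \eqref{eq:error} over $1\le n\le N$, bounding $|\ha_1+R/n|$ by $|\ha_1|+R/n$ for $n\le3$ and by $|\ha_1|$ for $n\ge4$. After adding $|a_0e_0|$ to both sides, we obtain
\[
|a_0|E_N\le20\epsilon+T+SE_{N-1}+\frac12E_{N-1}^2.
\]
By \eqref{eq:data}, the quantity $(|a_0|-S)\eta\epsilon-\frac12(\eta\epsilon)^2$ exceeds $414\epsilon$, $62\epsilon$, $26\epsilon$ in the three cases, while $20\epsilon+T$ is less than $400\epsilon$, $55\epsilon$, $24\epsilon$. Thus $E_{N-1}\le\eta\epsilon$ implies $E_N\le\eta\epsilon$. As $E_0<\epsilon$, the lemma follows by induction.
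\end{proof}

\begin{thebibliography}{BBLS11}

\bibitem[AW84]{AW84} R. Askey and J. Wimp, Associated Laguerre and Hermite polynomials, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 15--37.

\bibitem[BNT02]{BNT02} O. E. Barndorff-Nielsen and S. Thorbj{\o}rnsen, Self-decomposability and L\'evy processes in free probability, Bernoulli 8 (2002), 323--366.

\bibitem[BBLS11]{BBLS11} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, The normal distribution is $\boxplus$-infinitely divisible, Adv. Math. 226 (2011), 3677--3698.

\bibitem[BV93]{BV93} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, Indiana Univ. Math. J. 42 (1993), 733--773.

\bibitem[HST19]{HST19} T. Hasebe, N. Sakuma and S. Thorbj{\o}rnsen, The normal distribution is freely self-decomposable, Int. Math. Res. Not. IMRN 2019, no. 6, 1758--1787.

\bibitem[HU23]{HU23} T. Hasebe and Y. Ueda, On the free L\'evy measure of the normal distribution, Electron. J. Probab. 28 (2023), 1--19. Statement numbers refer to arXiv:2303.13926.

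\bibitem[Jur20]{Jur20} Z. J. Jurek, Urbanik type subclasses of the free-infinitely divisible transforms, arXiv:2009.02105.

\bibitem[Ker98]{Ker98} S. Kerov, Interlacing measures, in: Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser. 2, vol. 181, 1998, 35--83.

\bibitem[Pom92]{Pom92} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, Berlin, 1992.

\bibitem[Sat80]{Sat80} K. Sato, Class $L$ of multivariate distributions and its subclasses, J. Multivariate Anal. 10 (1980), 207--232.

\bibitem[Urb72]{Urb72} K. Urbanik, Slowly varying sequences of random variables, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 20 (1972), 679--682.

\bibitem[Wil56]{Wil56} R. E. Williamson, Multiply monotone functions and their Laplace transforms, Duke Math. J. 23 (1956), 189--207.

\end{thebibliography}
\end{document}
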